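\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp energy bounds for maximal functions with compactly supported kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centered maximal operator with kernel $c(1-|x|^2)_+^\nu$, $2\nu\in\mathbb N$, does not increase the Dirichlet energy once $\nu$ is large in terms of the dimension. This holds on $\R^d$ and for the local operator on every open set, with equality exactly when $|f|$ is superharmonic. The maximum principle behind the known results for the heat and Poisson kernels fails for these operators. As a consequence, the Hardy--Littlewood maximal operator in high dimensions diminishes the energy of functions of few variables.
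\end{abstract}

\maketitle

\section{Introduction}

For a probability density $\varphi$ on $\R^d$, put $\varphi_t(x)=t^{-d}\varphi(x/t)$ and
\[
\M_\varphi f(x)=\sup_{t>0}\varphi_t*|f|(x).
\]
The normalized indicator of the unit ball gives the centered Hardy--Littlewood operator $M$. If $\varphi$ is radially decreasing, an argument of Kinnunen \cite{Ki} yields
\begin{equation}\label{eq:Ki}
\|\nabla\M_\varphi f\|_{L^p}\le C\|\nabla f\|_{L^p},\qquad 1<p\le\infty .
\end{equation}
P\'erez, Picon, Saari and Sousa \cite{PPSS} carried this bound over to Hardy--Sobolev spaces for smooth kernels. They also drew attention to the endpoint $p=1$, raised in \cite{HO}, and to the problem of the optimal constant. The endpoint bound for $M$ is due to Kurka \cite{Ku} on the line and has recently been announced in higher dimensions \cite{OAI,Long}.

Much less is known about the constant. Carneiro and Svaiter \cite{CS} asked whether \eqref{eq:Ki} can hold with $C=1$, that is, whether maximal averaging actually smooths. They proved that it does for the heat and Poisson kernels, for all $p$ when $d=1$ and for $p=2,\infty$ when $d\ge2$. Their proof, like its extensions to other elliptic and parabolic equations \cite{CFS,BES}, rests on a maximum principle: $\M_\varphi f$ is subharmonic where it exceeds $|f|$. To our knowledge, $C=1$ has not been established for any compactly supported radial kernel and any finite $p$, and no sharp form of the Kinnunen--Lindqvist inequality \cite{KL} for local maximal operators on general open sets is known.

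We obtain both at $p=2$ for the kernels of Stein's generalized spherical means \cite{St},
\begin{equation}\label{eq:kernel}
\varphi(x)=c_{d,\nu}(1-|x|^2)_+^{\nu},\qquad \int\varphi=1,\qquad 2\nu\in\mathbb N .
\end{equation}
For an open set $\Omega\subset\R^d$, let $\delta_\Omega(x)$ be the distance from $x$ to $\R^d\setminus\Omega$, with $\delta_{\R^d}=\infty$, and define
\[
\M_{\varphi,\Omega}f(x)=\sup_{0<t<\delta_\Omega(x)}\varphi_t*|f|(x).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $d\ge1$ and let $\varphi$ be as in \eqref{eq:kernel} with $\nu\ge C_0d^6$. For every open set $\Omega\subset\R^d$ and every real $f\in W^{1,2}(\Omega)$, we have $\M_{\varphi,\Omega}f\in W^{1,2}(\Omega)$ and
\begin{equation}\label{eq:main}
\int_\Omega|\nabla\M_{\varphi,\Omega}f|^2\dd x
+\nu\int_\Omega\int_0^{\delta_\Omega(x)}\big(\varphi_t*|f|-|f|\big)_+^2\,\frac{\dd t}{t^3}\dd x
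\le\int_\Omega|\nabla f|^2\dd x .
\end{equation}
In particular $\|\nabla\M_{\varphi,\Omega}f\|_{L^2(\Omega)}\le\|\nabla f\|_{L^2(\Omega)}$, with equality if and only if $|f|$ is weakly superharmonic in $\Omega$.
\end{theorem}

The constant $1$ is optimal on every bounded $\Omega$, and on $\R^d$ for $d\ge2$. Subharmonicity fails for all the kernels in the theorem, so the method of \cite{CS} does not apply. Both facts are checked in the last section.

The proof has three steps. First, the averages $u(x,t)=\varphi_t*f(x)$ solve a damped wave equation. We apply the classical energy identity for that equation on the set where $u(x,\cdot)$ exceeds all its earlier values. Energy is dissipated on this set, and it can be created only where $u(x,\cdot)$ climbs back through an earlier maximum. Second, we bound the created energy by the positive part of a square function of $\Delta f$. Keeping the positive part is essential. Superharmonic functions give equality, so no error term of size $\varepsilon\|\nabla f\|_{L^2}^2$ can be absorbed. Third, we write the kernel of that square function as a sum of translated and dilated Green kernels with \emph{nonnegative} coefficients. This shows that the created energy is at most $O(d^5\nu^{-1}\log^2\nu)$ times the dissipated energy.

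For the uncentered operator on the line, sharp constants are known for every $p$ \cite{AP,LMP}, and Tanaka \cite{Ta} treated the one-sided operator at $p=1$. For centered operators on the line, the constant at $p=1$ is conjectured to be $1$. This is known for characteristic functions \cite{BW,CW}. We do not prove that conjecture, and Theorem \ref{thm:main} does not include the Hardy--Littlewood kernel $\nu=0$. It does, however, give a result for $M$. The averages with kernel \eqref{eq:kernel} are exactly the ball averages in $\R^{d+2\nu}$ of functions of $d$ variables, so the following is immediate.

\begin{corollary}\label{cor}
Let $D\ge(2C_0+1)d^6$, let $f\in W^{1,2}(\R^d)$ be real, and set $F(x,y)=f(x)$ for $(x,y)\in\R^d\times\R^{D-d}$. The centered Hardy--Littlewood maximal function of $F$ on $\R^D$ satisfies, for every $y$,
\[
\int_{\R^d}|\nabla MF(x,y)|^2\dd x\le\int_{\R^d}|\nabla F(x,y)|^2\dd x .
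\]
\end{corollary}

\subsection{Notation}
We write $a_+=\max(a,0)$ and let $B$ denote the unit ball of $\R^d$. The letter $C$ stands for absolute constants. For the four kernels $\varphi,\beta,G,K$, a subscript denotes the $L^1$-normalized dilation. Throughout,
\[
n=d+2\nu+2,
\]
and we assume $\nu>2$ and $n\ge2d$.

\section{Preliminaries}

Let $Z$ be uniformly distributed on the unit sphere of $\R^n$, and let $\pi:\R^n\to\R^d$ be the projection onto the first $d$ coordinates. Then $\pi Z$ has density $\varphi$, and $\E|\pi Z|^2=d/n$. The projection of the uniform measure on the unit ball of $\R^n$ has density
\[
\beta(z)=n\int_0^1s^{n-1}\varphi_s(z)\dd s=\frac n{n-d}(1-|z|^2)\varphi(z).
\]
For smooth $f$, the function $u(x,t)=\varphi_t*f(x)$ is therefore a spherical mean of $f\circ\pi$. The divergence theorem and the Darboux equation in $\R^n$ (see \cite{Jo}) give
\begin{equation}\label{eq:darboux}
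\partial_tu=\frac tn\,\beta_t*\Delta f,\qquad
\partial_t^2u+\frac{n-1}t\,\partial_tu=\Delta u=\varphi_t*\Delta f .
\end{equation}
Integrating the first identity, we get
\begin{equation}\label{eq:green}
u(\cdot,t)-f=\frac{t^2}{2n}\,G_t*\Delta f,\qquad\text{where}\qquad G=2\int_0^1s\beta_s\dd s .
\end{equation}
The Green kernel $G$ is an average of the densities $\varphi_s$, $0<s\le1$, and it is positive on $B$. Combining the two identities in \eqref{eq:darboux}, we get
\begin{equation}\label{eq:Y}
\partial_t^2u+\frac{2d-1}t\,\partial_tu
=\Big(\varphi-\frac{n-2d}n\beta\Big)_t*\Delta f=\frac{2d}n\,K_t*\Delta f ,
\end{equation}
where
\[
K(z)=\kappa\,\varphi(z)(1+b|z|^2),\qquad b=\frac{n-2d}d,\qquad \kappa=\frac n{2(n-d)}\le1 .
\]
The kernel $K$ is again a probability density.

For a nonnegative function $\psi$, let $N(\psi)$ be the infimum of $\sum_j\rho_j^{-1}\|c_j\|_{L^1}$ over all countable representations
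\begin{equation}\label{eq:rep}
\psi=\sum_jG_{\rho_j}*c_j\quad\text{a.e.},\qquad \rho_j>0,\quad c_j\ge0 .
\end{equation}
The functional $N$ is subadditive. The aim of this section is to bound $N(K)$. We produce representations by the following telescoping device.

\begin{lemma}\label{lem:tele}
Let $\rho_j=2^{-j}\rho_0$, and let $\eta_0,\eta_1,\dots$ be nonnegative integrable functions with
\begin{equation}\label{eq:order}
\varphi_s*\eta_j\le\varphi_{s'}*\eta_{j+1}\qquad\text{for all }0<s,s'\le\rho_j .
\end{equation}
Then
\[
\Psi_J:=G_{\rho_J}*G_{\rho_{J+1}}*\eta_J=\sum_{j=0}^JG_{\rho_j}*c_j ,
\]
where the $c_j$ are nonnegative and independent of $J$, with $\|c_0\|_{L^1}=\|\eta_0\|_{L^1}$ and $\|c_{j+1}\|_{L^1}=\|\eta_{j+1}\|_{L^1}-\|\eta_j\|_{L^1}$.
\end{lemma}

\begin{proof}
Set $c_0=G_{\rho_1}*\eta_0$ and $c_{j+1}=G_{\rho_{j+2}}*\eta_{j+1}-G_{\rho_j}*\eta_j$. Averaging \eqref{eq:order} in $s$ and $s'$ shows that $c_{j+1}\ge0$. Since convolutions commute, $\Psi_{j+1}-\Psi_j=G_{\rho_{j+1}}*c_{j+1}$.
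\end{proof}

At very fine scales, only smoothness and positivity are needed.

\begin{lemma}\label{lem:smooth}
Let $\psi\in C^2(\R^d)$ be nonnegative and supported in $\overline B$, with Hessian of operator norm at most $H$. Then for every $\rho_0>0$,
\[
N(\psi)\le\rho_0^{-1}\|\psi\|_{L^1}+12H|B|\rho_0 .
\]
\end{lemma}

\begin{proof}
Put $\rho_j=2^{-j}\rho_0$, $e_j=H\rho_j^2$ and $\eta_j=(\psi-4e_j)_+$, so that $\eta_{j+1}=(\psi-e_j)_+$. For $|v|\le\rho_j$ we have $|\psi(z+v)+\psi(z-v)-2\psi(z)|\le e_j$. Because $\psi\ge0$,
\[
\eta_j(z+v)+\eta_j(z-v)\le\big(\psi(z+v)+\psi(z-v)-4e_j\big)_+\le\big(2\psi(z)-3e_j\big)_+ .
\]
On the other hand,
\[
\eta_{j+1}(z+v)+\eta_{j+1}(z-v)\ge\big(\psi(z+v)+\psi(z-v)-2e_j\big)_+\ge\big(2\psi(z)-3e_j\big)_+ .
\]
As $\varphi$ is even, \eqref{eq:order} follows. The functions $\Psi_J$ of Lemma \ref{lem:tele} converge uniformly to $\psi$, and $\|c_{j+1}\|_{L^1}\le3H|B|\rho_j^2$. Summing $\rho_j^{-1}\|c_j\|_{L^1}$ gives the claim.
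\end{proof}

For $K$ itself, $H|B|$ is far too large for Lemma \ref{lem:smooth} to be useful. We first remove almost all the mass of $K$ by means of the family
\[
\Gamma^\tau(z)=\kappa\,e^{-11d\tau}\,\varphi\Big(\frac z{1-\tau}\Big)(1+b|z|^2),\qquad\tau<1 .
\]
It decreases pointwise in $\tau$, and $\Gamma^0=K$. A change of variables shows that
\begin{equation}\label{eq:mass}
1\ge\|\Gamma^\tau\|_{L^1}\ge e^{-11d\tau}(1-\tau)^{d+2}\ge1-14d\tau,\qquad0\le\tau<1 .
\end{equation}

\begin{lemma}\label{lem:comp}
If $0\le\tau\le\frac12$ and $0<s\le\frac18$, then $\Gamma^{\tau+s}\le\varphi_s*\Gamma^\tau\le\Gamma^{\tau-s}$.
\end{lemma}

\begin{proof}
Write $r=1-\tau$ and $\Phi^r(z)=\varphi(z/r)(1+b|z|^2)$. Let $Z'$ be an independent copy of $Z$, and set $W=rZ+sZ'$ and $S=|W|$. For every test function $h$,
\begin{equation}\label{eq:law}
\int h\,(\varphi_s*\Phi^r)=r^d\,\E\big[h(\pi W)(1+b|r\pi Z|^2)\big].
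\end{equation}
Decompose $rZ=\alpha W+\Theta$ with $\Theta\perp W$. Then $sZ'=(1-\alpha)W-\Theta$, and hence $(1-\alpha)^2S^2+|\Theta|^2=s^2$. Since $|S-r|\le s$ and $S\ge\frac38$, we obtain
\[
|\log\alpha|\le4s,\qquad|\log(r/S)|\le3s,\qquad|\Theta|\le s .
\]
The numbers $\alpha$ and $|\Theta|$ depend only on $S$. By rotation invariance, given $W$ the vector $\Theta$ is uniformly distributed on a sphere in $W^\perp$. Therefore
\[
\E\big[\,|r\pi Z|^2\,\big|\,W\big]=\alpha^2|\pi W|^2+\theta,\qquad0\le\theta\le\frac{ds^2}{n-1}.
\]
In particular $b\theta\le s^2$. It follows that the conditional expectation of $1+b|r\pi Z|^2$ lies between $e^{-8s}$ and $e^{8s}$ times $1+b|\pi W|^2$.

Given $S$, the vector $\pi W$ has density $\varphi_S$. So \eqref{eq:law} shows that $\varphi_s*\Phi^r$ lies between $e^{-8s}$ and $e^{8s}$ times $\E[(r/S)^d\Phi^S]$. As $\Phi^S$ increases with $S$ and $8+3d\le11d$,
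\[
e^{-11ds}\Phi^{r-s}\le\varphi_s*\Phi^r\le e^{11ds}\Phi^{r+s}.
\]
Multiplying by $\kappa e^{-11d\tau}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:K}
We have $N(K)\le Cd^2\log n$.
\end{lemma}

\begin{proof}
Take $\rho_j=2^{-j-3}$ and $\eta_j=\Gamma^{4\rho_j}$. For $s,s'\le\rho_j$, Lemma \ref{lem:comp} gives
\[
\varphi_s*\eta_j\le\Gamma^{3\rho_j}\le\varphi_{s'}*\Gamma^{2\rho_j}=\varphi_{s'}*\eta_{j+1}.
\]
Thus Lemma \ref{lem:tele} applies. By \eqref{eq:mass}, $\|c_0\|_{L^1}\le1$ and $\|c_{j+1}\|_{L^1}\le56d\rho_j$, so
\[
N(\Psi_J)\le8+112dJ .
\]
Two applications of Lemma \ref{lem:comp} give $\Psi_J\le\Gamma^{2\rho_J}\le K$. The remainder $\psi=K-\Psi_J$ is therefore nonnegative and supported in $\overline B$, and $\|\psi\|_{L^1}\le56d\rho_J$.

Since $2<\nu\le n$ and $b\le n$, the functions $\Gamma^\tau$ with $0\le\tau\le\frac12$ are $C^2$, with Hessians bounded by $Cn^3\varphi(0)$. The same then holds for $\psi$. Moreover $\varphi(z)\ge\varphi(0)/2$ for $|z|\le n^{-1/2}$, and so $\varphi(0)|B|\le2n^{d/2}$.

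Let $J$ be the least integer with $\rho_J\le n^{-3-d/2}$, so that $J\le Cd\log n$. Lemma \ref{lem:smooth}, with initial scale $\rho_J$, gives $N(\psi)\le56d+C$. We conclude from $N(K)\le N(\Psi_J)+N(\psi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The case of polynomials}
Fix finitely many balls $B(x_i,a_i)$, let $E$ be their union, and put
\begin{equation}\label{eq:cap}
\delta(x)=\max_i\,(a_i-|x-x_i|)_+ .
\end{equation}
This function is $1$-Lipschitz, and $B(x,\delta(x))\subset E$. Let $f$ be a real polynomial, of either sign. Then $u(x,t)=\varphi_t*f(x)$ is a polynomial in $(x,t)$, even in $t$, with $u(\cdot,0)=f$. Define
\[
g(x)=\max_{0\le t\le\delta(x)}u(x,t),\qquad
V(x,t)=\big(u(x,t)-f(x)\big)_+\mathbf 1_{\{t<\delta(x)\}},\qquad
Q=\int_{\R^d}\int_0^\infty V^2\,\frac{\dd t}{t^3}\dd x .
\]
The function $g$ is Lipschitz on $E$. We claim that, for $\nu\ge C_0d^6$,
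\begin{equation}\label{eq:poly}
\int_E|\nabla g|^2+\nu Q\le\int_E|\nabla f|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 1: the energy on the record set.}
Consider
\[
R=\big\{(x,t):\ 0<t<\delta(x),\ \ \partial_tu(x,t)>0,\ \ u(x,s)<u(x,t)\text{ for all }0\le s<t\big\}.
\]
This set is bounded, open and semialgebraic. For fixed $x$, its vertical section is a finite union of intervals $(p_i(x),q_i(x))$, $1\le i\le m(x)$, listed in increasing order. The running maximum $\max_{0\le s\le t}u(x,s)$ equals $u$ on these intervals and is constant on the complementary intervals in $[0,\delta(x)]$. Hence
\begin{equation}\label{eq:match}
u(x,p_1)=f(x),\qquad u(x,p_{i+1})=u(x,q_i),\qquad u(x,q_m)=g(x),
\end{equation}
and $g(x)=f(x)$ if $m(x)=0$. At each right endpoint, either $\partial_tu(x,q_i)=0$ or $q_i=\delta(x)$.

By cylindrical decomposition \cite{BCR}, $E$ splits, up to a null set, into finitely many open cells on which $m$ is constant and the $p_i,q_i$ are $C^1$. Up to a set of $d$-dimensional measure zero, $\partial R$ consists of their graphs and of vertical pieces over the boundaries of the cells.

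We apply the divergence theorem on $R$ to the polynomial vector field
\[
X=\big(-2\,\partial_tu\,\nabla u,\ |\nabla u|^2+(\partial_tu)^2\big),\qquad
\operatorname{div}_{x,t}X=-\frac{2(n-1)}t(\partial_tu)^2,
\]
where the formula for the divergence comes from \eqref{eq:darboux}.

The vertical pieces carry no flux. Indeed, on such a piece $u$ equals its running maximum and $\partial_tu\ge0$, by continuity. An interior point of the piece with $\partial_tu>0$ would then belong to $R$, which is impossible because $R$ is open. So $\partial_tu=0$ there, and the horizontal component of $X$ vanishes.

The upward flux through a graph $t=\gamma(x)$, per unit measure in $x$, is
\[
X\cdot(-\nabla\gamma,1)=\big|\nabla[u(x,\gamma(x))]\big|^2+(\partial_tu)^2\big(1-|\nabla\gamma|^2\big).
\]
For $\gamma=q_i$ the last term is nonnegative almost everywhere, since $|\nabla\delta|\le1$. For $\gamma=p_i$ it is at most $(\partial_tu)^2$. The first terms telescope by \eqref{eq:match}. We arrive at
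\begin{equation}\label{eq:energy}
\int_E|\nabla g|^2+2(n-1)I\le\int_E|\nabla f|^2+L,
\end{equation}
where
\[
I=\iint_R(\partial_tu)^2\,\frac{\dd t}t\dd x,\qquad
L=\int_E\sum_{i=1}^{m(x)}\partial_tu(x,p_i(x))^2\dd x .
\]

The dissipation $I$ controls $Q$. To see this, put $w=\mathbf 1_R\,\partial_tu$. The description of the running maximum gives $V(x,t)/t\le\int_0^1w(x,\theta t)\dd\theta$. Minkowski's inequality in $L^2(\mathrm dx\,\mathrm dt/t)$ then yields
\begin{equation}\label{eq:QI}
Q\le I .
\end{equation}

\smallskip
\noindent\emph{Step 2: the created energy.}
Fix $x$. If $\partial_tu(x,p_i)>0$, then $p_i$ lies in a component of $\{t\in(0,\delta(x)):\partial_tu>0\}$, and $(p_i,q_i)$ extends to the right end of that component. So each component contains at most one $p_i$. Since $\partial_tu$ vanishes at the left end of every component,
\[
\sum_i\partial_tu(x,p_i)^2\le2\int_0^{\delta(x)}(\partial_tu)_+(\partial_t^2u)_+\dd t\le2\int_0^{\delta(x)}(\partial_tu)_+\,Y_+\dd t,
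\]
where $Y=\partial_t^2u+(2d-1)t^{-1}\partial_tu$.

From $\partial_t(t^{2d-1}\partial_tu)=t^{2d-1}Y$ we get
\[
(\partial_tu)_+(x,t)\le\int_0^1\theta^{2d-2}\,(\theta t)\,Y_+(x,\theta t)\dd\theta .
\]
Let $\|\cdot\|$ denote the norm of $L^2(\mathrm dx\,\mathrm dt/t)$ on $\{0<t<\delta(x)\}$. Minkowski's inequality gives $\|(\partial_tu)_+\|\le d^{-1}\|tY_+\|$. By the Cauchy--Schwarz inequality and \eqref{eq:Y},
\begin{equation}\label{eq:L}
L\le\frac2d\,\|tY_+\|^2=\frac{8d}{n^2}\,\big\|t\,(K_t*\Delta f)_+\big\|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the one-sided square function.}
Take any representation $K=\sum_jG_{\rho_j}*c_j$ as in \eqref{eq:rep}. All its terms are nonnegative, $K$ vanishes outside $B$, and $G>0$ on $B$. Hence $c_j(z)=0$ for almost every $z$ with $|z|>1-\rho_j$.

If $t<\delta(x)$ and $|z|\le1-\rho_j$, then $\delta(x-tz)>\rho_jt$, because $\delta$ is $1$-Lipschitz. So \eqref{eq:green} gives
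\[
G_{\rho_jt}*\Delta f(x-tz)\le\frac{2n}{(\rho_jt)^2}\,V(x-tz,\rho_jt).
\]
As the $c_j$ are nonnegative, we may integrate and sum these inequalities:
\[
t\,(K_t*\Delta f)_+(x)\le2n\sum_j\frac1{\rho_j}\int c_j(z)\,\frac{V(x-tz,\rho_jt)}{\rho_jt}\dd z .
\]
For each $j$ and $z$, the quotient inside the integral has norm $Q^{1/2}$ in $L^2(\R^d\times(0,\infty),\mathrm dx\,\mathrm dt/t)$. Using Minkowski's inequality and taking the infimum over all representations, we find
\[
\big\|t\,(K_t*\Delta f)_+\big\|\le2nN(K)\,Q^{1/2}.
\]
Together with \eqref{eq:L} and Lemma \ref{lem:K}, this shows that
\[
L\le32d\,N(K)^2Q\le Cd^5(\log n)^2\,Q .
\]

If $\nu\ge C_0d^6$, then $d^5\le(n/C_0)^{5/6}$. Also $(\log n)^2\le Cn^{1/6}$. For $C_0$ large enough we therefore have $L\le(n-2)Q$. Inserting this and \eqref{eq:QI} into \eqref{eq:energy} proves \eqref{eq:poly}, even with $n$ in place of $\nu$.

\subsection{The general case}
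Since $|\nabla|f||=|\nabla f|$ almost everywhere, we may assume $f\ge0$. Enumerate the balls with rational center and radius whose closures lie in $\Omega$. Let $E_k$ be the union of the first $k$ of them, and let $\delta_k$ be the corresponding function \eqref{eq:cap}. Then $\delta_k\uparrow\delta_\Omega$ on $\Omega$, and every compact subset of $\Omega$ lies in some $E_k$. Define $g_k$ and $Q_k$ from $f$ and $\delta_k$ as before, with a supremum in place of the maximum.

Fix $k$. Since $\overline{E_k}$ is a compact subset of $\Omega$, there are polynomials $f_l$ converging to $f$ in $W^{1,2}(E_k)$ and almost everywhere on $E_k$. Let $g_{k,l}$ be the function built from $f_l$ and $\delta_k$. As $\varphi$ is radially decreasing,
\[
|g_{k,l}-g_k|\le M\big(\mathbf 1_{E_k}(f_l-f)\big)\quad\text{a.e. on }E_k,
\]
and so $g_{k,l}\to g_k$ in $L^2(E_k)$. Apply \eqref{eq:poly} to $f_l$. Weak lower semicontinuity of the energy and Fatou's lemma give $g_k\in W^{1,2}(E_k)$ and
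\[
\int_{E_k}|\nabla g_k|^2+\nu Q_k\le\int_\Omega|\nabla f|^2 .
\]

Now let $k\to\infty$. Almost everywhere, $g_k$ increases to $\M_{\varphi,\Omega}f\le M(\mathbf 1_\Omega f)\in L^2$, and $Q_k$ increases to the double integral in \eqref{eq:main}. Lower semicontinuity on each relatively compact open subset of $\Omega$, followed by exhaustion, proves \eqref{eq:main}.

Suppose finally that the two energies are equal. Then \eqref{eq:main} forces $\varphi_t*f\le f$ for almost every $(x,t)$ with $t<\delta_\Omega(x)$. For $0\le h\in C_c^\infty(\Omega)$ and almost every small $t$, this gives $\int f\,(\varphi_t*h-h)\le0$. Dividing by $t^2$ and using \eqref{eq:green}, we obtain $\int f\Delta h\le0$ in the limit. Conversely, if $f$ is weakly superharmonic, then $\M_{\varphi,\Omega}f=f$ almost everywhere by the mean value inequality. \qed

\section{Remarks}

\subsection{Failure of the maximum principle}
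Let $\sigma$ be normalized surface measure on the unit sphere of $\R^d$. Then
\[
\varphi_t*\sigma(0)=c_{d,\nu}\,t^{-d}(1-t^{-2})_+^\nu
\]
has a unique maximum in $t$, attained at $t^2=1+2\nu/d$, and this maximum is nondegenerate. The same is true of $u(0,t)=\varphi_t*f(0)$ when $f\ge0$ is a sufficiently fine radial mollification of $\sigma$.

By the implicit function theorem, $\M_\varphi f(x)=u(x,t(x))$ near the origin, with $t(x)$ smooth. By symmetry $\nabla t(0)=0$. Since $\partial_tu=0$ at the maximum, \eqref{eq:darboux} gives
\[
\Delta\M_\varphi f(0)=\Delta u(0,t(0))=\partial_t^2u(0,t(0))<0 ,
\]
although $\M_\varphi f(0)>0=f(0)$. Thus $\M_\varphi f$ is not subharmonic where it exceeds $f$. Being radial, it even has a strict local maximum at a point near which $f$ vanishes.

\subsection{Sharpness of the constant}
On a bounded open set, any positive nonconstant affine function gives equality.

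On $\R^d$ with $d\ge3$, take the superharmonic function $h=\min(1,|x|^{2-d})$ and put $f_\varepsilon=(h-\varepsilon)_+$. Then $f_\varepsilon\le\M_\varphi f_\varepsilon\le h$. By lower semicontinuity, the ratio of the energies of $\M_\varphi f_\varepsilon$ and $f_\varepsilon$ tends to $1$ as $\varepsilon\to0$.

On $\R^2$, take $f=(\log T-\log\max(1,|x|))_+$ with $T$ large. This function is superharmonic in $B(0,T)$, and its averages with $t\ge T/2$ are bounded by a constant depending only on $\nu$. Hence $\M_\varphi f=f$ on $B(0,cT)$ for some $c=c(\nu)>0$. The ratio of the energies is then at least $\log(cT)/\log T$, which tends to $1$.

\subsection{The hypothesis on the kernel}
Inequality \eqref{eq:energy} holds for every $\nu\ge0$, including the Hardy--Littlewood kernel. Largeness of $\nu$ is needed only for the bound on $N(K)$ and to make the damping $2(n-1)$ exceed $32d\,N(K)^2$. We have not tried to optimize the exponent $6$, but this comparison does not reach $\nu=0$. It is left open whether $M$ diminishes the Dirichlet energy of every function, and whether the kernels of Theorem \ref{thm:main} diminish the total variation on the line.

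\end{document}
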